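\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ori}{or}

\begin{document}

\title{The homology of real De Concini-Procesi models\\
by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Rains identifies the integral homology of a real De
Concini-Procesi model, modulo its $2$-torsion, with a sum of cohomology
groups of posets of even-dimensional subspaces. We prove this by a single
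induction over $\Z$, in which a minimal subspace is deleted and contracted.
The isomorphism is defined on flags of subspaces, and its behavior under
operad maps can be read off from the definition: every operad map is
triangular, with diagonal part the combinatorial map given by Rains. The
original statement also asserts that the off-diagonal part vanishes. We prove
this for purely operadic maps, for maximal building sets and for Coxeter
arrangements, and show by an example in dimension six that it is false in
general.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{EHKR}, the cohomology of $\overline{M_{0,n}}(\mathbb R)$ was related
to the poset of set partitions with parts of odd size. Rains
\cite[Thm.~3.7]{R} extended this to the real locus of any of the wonderful
models of De Concini and Procesi \cite{DP}. The homology of such a model is
graded by the lattice of the arrangement. Modulo $2$-torsion, the piece
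indexed by $A$ is the cohomology of the interval $[0,A]$ in the poset of
direct sums of even-dimensional members of the building set.

The proof in \cite{R} has several layers. The poset is replaced by a complex
of forests, and generic hyperplanes are added so that forests give cellular
chains. An induction on blow-ups then proves the result over $\Z[1/2]$. The
prime $2$ needs a second argument, which uses a basis of the mod $2$ homology,
a formula for the Bockstein, a double complex and the Bockstein spectral
sequence. Recently Liu and Peng \cite{LP} recovered the groups from a finer
computation in cellular $\mathbb A^1$-homology; they too work with forests,
and use Rains' comparison of forests with the poset.

Two observations shorten this considerably. First, although the functor
$2H_*$ does not in general give long exact sequences, it does so whenever the
connecting maps vanish mod $2$, provided that one divides the integral
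connecting map by $2$. Real blow-ups have this property, so the induction can
be run over $\Z$ and the second argument disappears. Second, a flag of
even-dimensional subspaces defines a semialgebraic chain on the model by an
explicit formula. This removes the forests and the cell structures, and it
makes the compatibility with operad maps an identity of chains.

From \cite{R} we keep the grading by retractions, the idea of a chain map that
doubles the differential, the induction on blow-ups, and the parity argument
in Section~\ref{sec:operad}; all are proved afresh. The exactness lemma is a
form of Bhatt's exactness criterion \cite{Bh} for the d\'ecalage functor
$L\eta$ of Berthelot and Ogus (see \cite[\S6]{BMS}), and we include its short
proof. Doubled differentials also occur for real toric manifolds \cite{CC}.
Beyond standard algebraic topology, the proofs of the main theorems use only
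the smoothness of the models and basic facts about semialgebraic sets.

One clause of the original theorem has to be corrected. It asserts that the
isomorphism commutes with the operad map of every weak morphism. We prove that
it does so on all pairs of graded pieces of equal dimension, which are the only
pairs on which the combinatorial operad maps can be nonzero. The topological
maps may have further components, which raise the dimension. These vanish when
the morphism factors into steps of codimension one, as is tacitly assumed in
\cite[\S7]{R}. Without that assumption they need not vanish, and then no
choice of isomorphism is operadic. Thus we prove the isomorphism in full
generality, and replace the unrestricted operadicity claim by
Theorem~\ref{thm:operad}.

Section~\ref{sec:models} describes the models and their grading, and
Section~\ref{sec:posets} states the results. The isomorphism is constructed in
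Section~\ref{sec:chains} and shown to be one in Section~\ref{sec:blowup}.
Section~\ref{sec:operad} treats the operad maps, and
Section~\ref{sec:example} gives the counterexample.

Conventions: vector spaces are real and finite-dimensional, and homology is
integral unless otherwise indicated. Multiplication by $2$ identifies $H_*$
modulo its $2$-torsion (the elements killed by $2$) with the subgroup $2H_*$.

\section{Models and their grading}\label{sec:models}

Let $\G$ be a finite set of nonzero subspaces of $V^*$, called its
\emph{members}, and let $\CC_\G$ be the lattice of sums of members, including
$0$. For a subspace $W$, let $\G|_W$ be the set of members contained in $W$.
Then $\G$ is a \emph{building set} if, for every $W$, the maximal members of
$\G|_W$ are linearly independent. For $A\in\CC_\G$, the maximal members of
$\G|_A$ are the \emph{components} of $A$. We write $\Pi_\G$ for the poset
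called $\Pi^{(2)}_\G$ in \cite{R}. It consists of the direct sums of
even-dimensional members, or equivalently of the $A\in\CC_\G$ whose components
all have even dimension. From now on $\G$ is a building set.

\begin{lem}\label{lem:contract}
For $B\in\CC_\G$, the nonzero spaces $(G+B)/B$ with $G\in\G$ form a building
set $\G/B$, whose lattice consists of the $A/B$ with $B\subset A\in\CC_\G$. If
$B\in\Pi_\G$, then $A/B\in\Pi_{\G/B}$ if and only if $A\in\Pi_\G$.
\end{lem}

\begin{proof}
Given $W\supset B$, let $G_1,\dots,G_m$ be the maximal members of $\G|_W$. Each
component of $B$ lies in one of them, so $B=\bigoplus_j(G_j\cap B)$, and each
$G_j\cap B$ is a sum of components of $B$. The images $G_j/(G_j\cap B)$ are
therefore independent, and the nonzero ones are the maximal members of
$(\G/B)|_{W/B}$. If $B\in\Pi_\G$, the dimensions of $G_j$ and of its image have
the same parity.
\end{proof}

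We regard $\P_G=\P(V/G^\perp)$ as the space of hyperplanes in $G$, and put
\[
Y_\G=\Bigl\{y\in\prod_{G\in\G}\P_G:\ y_F\subset y_G\text{ whenever }F\subset G\Bigr\}.
\]
This does not depend on the ambient space $V^*$. A vector $v\in V$ is a linear
form on $V^*$; we say that it \emph{kills} $G$ if $G\subset\ker v$. It defines a
retraction $r_v:Y_\G\to Y_\G$ by
\[
(r_vy)_G=\begin{cases}y_G&\text{if $v$ kills $G$},\\
G\cap\ker v&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:pencil}
For $v,w\in V$, we have $r_vr_w\simeq r_wr_v\simeq r_u$ for some $u$ that kills
exactly the members killed by both $v$ and $w$. In particular, the homotopy
class of $r_v$ depends only on the set of members that $v$ kills.
\end{lem}

\begin{proof}
Put $u_t=(1-t)v+tw$. If $G$ is not killed by both vectors, then $u_t$ kills it
for at most one $t$, and $t\mapsto G\cap\ker u_t$ extends continuously over that
value. Use these paths as the $G$-coordinates, and leave the other coordinates
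alone. The result is a homotopy from $r_vr_w$ to $r_wr_v$ that equals $r_{u_t}$
for all but finitely many $t$. If $v$ and $w$ kill the same members, its ends
are $r_v$ and $r_w$.
\end{proof}

\begin{lem}\label{lem:model}
The space $Y_\G$ is the real locus of the De Concini-Procesi model of $\G$. It
is a closed connected manifold of dimension $\sum_j(\dim G_j-1)$, where the
$G_j$ are the maximal members. For any building set $\G'\subset\G$, the
projection $Y_\G\to Y_{\G'}$ is onto.
\end{lem}

\begin{proof}
Let $y\in Y_\G$. As the $G_j$ are independent, some $v_1$ has
$G_j\cap\ker v_1=y_{G_j}$ for all $j$. Then $y_G=G\cap\ker v_1$ for every $G$ not
killed by $v_1$. Repeating with $\G|_{\ker v_1}$, we find $v_1,\dots,v_k$ such
that $r_{v_1}\cdots r_{v_k}$ is the constant map with value $y$. So $Y_\G$ is
connected, by Lemma~\ref{lem:pencil}. Moreover $y$ is the limit as $t\to0$ of
the points $(G\cap\ker(v_1+tv_2+t^2v_3+\cdots))_G$. Hence the image of
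$V\setminus\bigcup_G G^\perp$ is dense in the real algebraic set $Y_\G$, which
gives the surjectivity of the projections. The model is by definition the
Zariski closure of this image, and it is nonsingular by \cite[\S\S3--4]{DP}.
Finally, $Y_\G$ is the product of the $Y_{\G|_{G_j}}$, and these are birational
to the $\P_{G_j}$.
\end{proof}

For each subspace $W$, choose $v_W\in W^\perp$ killing only the members of
$\G|_W$. Then $r_{v_W}=s_W\pi_W$, where $\pi_W:Y_\G\to Y_{\G|_W}$ is the
projection and $s_W$ is a section of it. Let $\eps_W$ be the induced idempotent
on $H_*(Y_\G)$. By Lemma~\ref{lem:pencil} it depends only on $\G|_W$, and
$\eps_W\eps_{W'}=\eps_{W\cap W'}$. On a nonzero joint eigenspace of these
finitely many idempotents, the $W$ with $\eps_W=1$ are therefore those
containing a least one, which lies in $\CC_\G$. We obtain the grading of
\cite{R}:
\[
H_*(Y_\G)=\bigoplus_{A\in\CC_\G}H_*(Y_\G)[A],
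\]
where $\eps_W$ acts on the piece $[A]$ as $1$ if $A\subset W$ and as $0$
otherwise. Since $\pi_W$ commutes with every $r_v$, it maps the piece $[A]$
isomorphically onto $H_*(Y_{\G|_W})[A]$ if $A\subset W$, and kills it otherwise.

Let $\G'$ be a building set in $V'^*$. A \emph{weak morphism} $f:\G\to\G'$ is a
linear map $V\to V'$ with $f^*G\in\G\cup\{0\}$ for all $G\in\G'$. Put
$N=\ker f^*$. The \emph{operad map} $\phi_f:Y_{\G'|_N}\times Y_\G\to Y_{\G'}$ is
\begin{equation}\label{eq:phi}
\phi_f(x,y)_G=\begin{cases}x_G&\text{if }G\subset N,\\
G\cap(f^*)^{-1}(y_{f^*G})&\text{otherwise.}\end{cases}
\end{equation}
Its domain is the model of the building set $\G'|_N\oplus\G$ in $N\oplus V^*$,
the disjoint union of the two given ones. For $B\in\CC_{\G'}$, we write $\phi_B$
for the operad map of the inclusion $B^\perp\to V'$, viewed as a weak morphism
$\G'/B\to\G'$.

\section{Poset cohomology and the main theorems}\label{sec:posets}

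A \emph{flag} is a chain $\alpha=(0=A_0<A_1<\dots<A_k=A)$ of even-dimensional
subspaces of $V^*$, with $k\ge0$. Let $\ori(A)\cong\Z$ be the orientation module
of $A$. As all dimensions are even, $\ori(A)=\bigotimes_i\ori(A_i/A_{i-1})$
regardless of the order of the factors. Flags will be understood to carry an
orientation of $A$, which we omit from the notation.

For $A\in\Pi_\G$, let $P(A)$ be the free abelian group on the flags in $\Pi_\G$
ending at $A$, tensored with $\ori(A)$. A flag with $k$ steps has degree
$\dim A-k$, and the differential is
\[
\delta\alpha=\sum_{i=1}^k(-1)^i
\sum_{\substack{B\in\Pi_\G\\A_{i-1}<B<A_i}}(\cdots<A_{i-1}<B<A_i<\cdots).
\]
Thus $H_*(P(A))=H^{\dim A-*}([0,A])\otimes\ori(A)$. Here, for $A\ne0$,
$H^k([0,A])$ is the reduced cohomology in degree $k-2$ of the open interval
$(0,A)$ of $\Pi_\G$. Put $P(\G)=\bigoplus_AP(A)$.

\begin{thm}[Rains]\label{thm:main}
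Let $\G$ be a real building set and $A\in\CC_\G$. If $A\notin\Pi_\G$, then
$2H_*(Y_\G)[A]=0$. If $A\in\Pi_\G$, there is a canonical isomorphism
\[
\bar\mu:H^{\dim A-*}([0,A])\otimes\ori(A)\longrightarrow 2H_*(Y_\G)[A].
\]
\end{thm}

Now let $f:\G\to\G'$ be a weak morphism, $N=\ker f^*$, and let
$B\in\Pi_{\G'|_N}$, $C\in\Pi_\G$, $A\in\Pi_{\G'}$. If $B=A\cap N$ and $C=f^*A$,
then $\ori(B\oplus C)=\ori(A)$, and the combinatorial operad map
\[
\theta:P(B\oplus C)\to P(A)
\]
is defined as follows. It kills a flag if some step enlarges both summands.
Any other flag is a shuffle of flags $\beta$ and $\gamma$ ending at $B$ and $C$.
Let $\beta*\gamma$ be $\beta$ followed by the preimages in $A$ of the nonzero
terms of $\gamma$. Then $\theta$ sends the shuffle to its sign times
$\beta*\gamma$ if the latter lies in $\Pi_{\G'}$, and to $0$ if not. This is a
chain map, being the composite of three: the transposed shuffle product,
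restriction of cochains along $f^*:[B,A]\to[0,C]$ (an embedding of posets, by
Lemma~\ref{lem:contract}), and concatenation. It is the transpose of the map of
\cite[Thm.~3.5]{R}. For all other triples $B,C,A$, the combinatorial operad map
is zero.

Call a weak morphism \emph{factorable} if it is a composite of weak morphisms
$g$ with $\dim\ker g^*\le1$.

\begin{thm}\label{thm:operad}
Consider the component of $\phi_{f*}$ from the piece
$2H_*(Y_{\G'|_N\oplus\G})[B\oplus C]$ to the piece $2H_*(Y_{\G'})[A]$.
\begin{enumerate}
\item[(i)] It vanishes unless $B\subset A\cap N$ and $C=f^*A$.
\item[(ii)] If $B=A\cap N$ and $C=f^*A$, then $\bar\mu$ identifies it with the
map induced by $\theta$.
\item[(iii)] If $B\subsetneq A\cap N$ and $C=f^*A$, it vanishes provided that the
weak morphism $\G|_C\to(\G'|_A)/B$ induced by $f$ is factorable.
\end{enumerate}
\end{thm}

The components in (iii) are those with $\dim A>\dim B+\dim C$; we call them
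\emph{excess} components. By (i), all operad maps preserve the filtration of
$2H_*$ by the subgroups $\bigoplus_{\dim A\ge d}2H_*[A]$. By (ii), $\bar\mu$ is an
operadic isomorphism onto the associated graded object, with no hypothesis on
the morphisms.

\begin{cor}\label{cor:strict}
All excess components vanish, so that $\bar\mu$ commutes with $\phi_f$ itself,
in each of the following cases:
\begin{enumerate}
\item[(a)] $\ker f^*\in\CC_{\G'}$;
\item[(b)] $\G$ is closed under sums;
\item[(c)] $\G$ and $\G'$ are the minimal building sets of finite Coxeter
arrangements.
\end{enumerate}
\end{cor}

Case (a) includes isomorphisms, inclusions of building sets, and the purely
operadic maps of \cite{R}, such as the gluing maps of the moduli spaces.

\section{Chains attached to flags}\label{sec:chains}

We use semialgebraic chains (compare \cite{HLTV}). For a compact semialgebraic
set $X$, let $\Ch_d(X)$ be the direct limit of $H_d(X',X'')$ over compact
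semialgebraic pairs $X''\subset X'\subset X$ with $\dim X'\le d$ and
$\dim X''<d$. Continuous semialgebraic maps do not raise dimension, so the
complex $\Ch(X)$ is functorial, and it has cross products. One can triangulate
$X$ compatibly with any finite list of semialgebraic subsets
\cite[Thm.~9.2.1]{BCR}, so $\Ch(X)$ is a filtered limit of simplicial chain
complexes of $X$. Hence it is torsion-free and computes $H_*(X)$. Concretely, a
$d$-chain is a combination of oriented semialgebraic $d$-cells, up to
subdivision and sets of smaller dimension. In particular, for $Z$ closed and
semialgebraic, $\Ch(X)/\Ch(Z)$ depends only on $X\setminus Z$.

Let $M$ be a compact oriented semialgebraic $d$-manifold, and $j$ a continuous
semialgebraic map to $X$ defined off a closed subset of dimension $<d$. Closing
up the graph of $j$ adds a set of dimension $<d$ \cite[Prop.~2.8.13]{BCR}, so the
graph defines a $d$-chain. We denote its projection to $X$ by $j_*[M]$. This
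construction commutes with products and with continuous semialgebraic maps of
$X$, and it gives $0$ if the image of $j$ has dimension $<d$.

If $x_1,\dots,x_n$ is an oriented basis of $A$, with $n$ even, we orient $\P_A$ by
the form $\sum_i(-1)^{i-1}x_i\,dx_1\cdots\widehat{dx_i}\cdots dx_n$. For any flag
$\alpha$, whether or not its terms lie in $\CC_\G$, we thus have an oriented
manifold $\P_\alpha=\prod_i\P_{A_i/A_{i-1}}$ of dimension $\dim A-k$. Its points
are sequences of hyperplanes $h_i$ of $A_i$ containing $A_{i-1}$. For generic
$h$, define $j_\alpha(h)\in Y_\G$ by
\begin{equation}\label{eq:j}
j_\alpha(h)_G=\begin{cases}
G\cap h_i&\text{if $G\subset A_i$ and $G\not\subset A_{i-1}$},\\
G\cap\ker v_A&\text{if }G\not\subset A,\end{cases}
\end{equation}
and put
\[
\mu(\alpha)=\mu_\G(\alpha)=j_{\alpha*}[\P_\alpha]\in\Ch_{\dim A-k}(Y_\G).
\]
The formula for the $G$-coordinate does not involve the other members. So for a
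building set $\G'\subset\G$ and the same choice of $v_A$,
\begin{equation}\label{eq:proj}
\text{the projection $Y_\G\to Y_{\G'}$ takes $\mu_\G(\alpha)$ to $\mu_{\G'}(\alpha)$.}
\end{equation}

\begin{lem}\label{lem:vanish}
If $\mu(\alpha)\ne0$, then $\alpha$ lies in $\Pi_\G$, and each $A_i$ with $i\ge1$ is
the sum of $A_{i-1}$ and a single member.
\end{lem}

\begin{proof}
Suppose inductively that $A_{i-1}\in\Pi_\G$, and let $\G_i=(\G|_{A_i})/A_{i-1}$. The
map $j_\alpha$ depends on $h_i$ only through its image in $Y_{\G_i}$. By
Lemma~\ref{lem:model}, that space has smaller dimension than $\P_{A_i/A_{i-1}}$
unless $A_i/A_{i-1}\in\G_i$. So $A_i/A_{i-1}\in\G_i$, and then $A_i\in\Pi_\G$ by
Lemma~\ref{lem:contract}.
\end{proof}

\begin{prop}\label{prop:boundary}
For every flag $\alpha$ in $\Pi_\G$, we have $\partial\mu(\alpha)=2\mu(\delta\alpha)$.
\end{prop}

\begin{proof}
With $\G_i$ as above, \eqref{eq:j} extends to a continuous map
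$\prod_iY_{\G_i}\to Y_\G$. This map takes the cross product of the chains
$\mu(0<A_i/A_{i-1})$ to $\mu(\alpha)$, and likewise for refinements of $\alpha$. The
factors have odd degree, so the Leibniz rule gives the $i$th the sign
$(-1)^{i-1}$. By Lemma~\ref{lem:contract}, it thus suffices to show that
\[
\partial\mu(0<A)=-2\sum_{0<B<A}\mu(0<B<A)
\]
when $A=V^*\in\Pi_\G$, the sum being over $B\in\Pi_\G$.

Suppose that $A\notin\G$. By Lemma~\ref{lem:vanish} every term vanishes, unless $A$
has exactly two components and $B$ is one of them. The two remaining terms
differ by the exchange of two odd-dimensional factors, so they cancel.

Suppose that $A\in\G$. For $B\in\CC_\G$ with $B\ne A$, let $Y^B$ be the set of $y$
such that $B$ is the sum of the members contained in $y_A$. It is the product of
$Y_{\G|_B}$ with a dense open subset of $\P_{A/B}$, so its codimension is the
number of components of $B$. The chain $\mu(0<A)$ is $Y^0$, oriented as a subset
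of $\P_A$. Only the $Y^B$ with $B\in\G$ can contribute to its boundary.

For such a $B$, choose an oriented basis $x_1,\dots,x_n$ of $A$ beginning with a
basis $x_1,\dots,x_m$ of $B$. In these coordinates on $V$, put
\[
u=(1,u_2,\dots,u_m,0,\dots,0),\qquad w=(0,\dots,0,1,w_{m+2},\dots,w_n).
\]
Near a generic point of $Y^B$, the points of $Y_\G$ are given by
\[
y_G=G\cap\ker u\quad(G\subset B),\qquad y_G=G\cap\ker(tu+w)\quad(G\not\subset B).
\]
Indeed, $y_B$ determines $u$, then $y_A\supset y_B$ determines $t$ and $w$, and
these determine the other coordinates. Thus $(t,u,w)$ is a chart in which $Y^B$
is $\{t=0\}$. The orientation form of $\P_A$ becomes
\[
(-1)^m\,dx_1\cdots dx_m\,dx_{m+2}\cdots dx_n=(-1)^mt^{m-1}\,dt\,du\,dw.
\]
If $m$ is odd, the orientation extends across $t=0$ and there is no
contribution. If $m$ is even, it changes sign, and each side contributes $Y^B$
with orientation $-du\,dw$, that is, $-\mu(0<B<A)$. The terms with $B\notin\G$
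vanish by Lemma~\ref{lem:vanish}.
\end{proof}

So $\mu$ is a chain map $(P(\G),2\delta)\to\Ch(Y_\G)$. For any torsion-free complex
$(P,\delta)$, the map $z\mapsto2z$ on cycles induces an isomorphism
\begin{equation}\label{eq:double}
H_*(P,\delta)\cong2H_*(P,2\delta).
\end{equation}
We therefore define $\bar\mu[z]=2[\mu(z)]$.

If $z$ is a cycle in $P(A)$, then $\mu(z)$ is fixed by $r_{v_A}$. For
$W\not\supset A$ it is killed by $\pi_W$, by \eqref{eq:proj} and
Lemma~\ref{lem:vanish}. Hence $\bar\mu[z]$ lies in the piece $[A]$. It is then
determined by its image under $\pi_A$, which does not involve $v_A$. So $\bar\mu$
is graded and canonical, and Theorem~\ref{thm:main} reduces to the statement
that $\mu$ induces an isomorphism on $2H_*$.

\section{Blow-ups and $2$-torsion}\label{sec:blowup}

\begin{lem}\label{lem:exact}
Let $0\to K'\xrightarrow{i}K\xrightarrow{p}K''\to0$ be an exact sequence of
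torsion-free complexes, with connecting map $\Delta$. If $p$ is onto on mod $2$
homology, there is a natural long exact sequence
\[
\cdots\to2H_n(K')\to2H_n(K)\to2H_n(K'')\to2H_{n-1}(K')\to\cdots
\]
whose connecting map is $2x\mapsto\Delta x$.
\end{lem}

\begin{proof}
The mod $2$ connecting map is zero, so $\Delta x$ always lies in $2H_*(K')$. A class
in $H_*(K'')$ killed by $2$ is the integral Bockstein of a mod $2$ class. The
latter lifts to $K$, so the former lifts to a class in $H_*(K)$ killed by $2$. In
particular $2x=0$ implies $\Delta x=0$, and the new connecting map is well
defined. Exactness at $2H_*(K')$ and at $2H_*(K'')$ is now immediate from the usual
long exact sequence. Finally, if $p(2z)=0$, then $p(z)=p(t)$ for some $t$ with
$2t=0$. Thus $z-t=i(w)$ for some $w$, and $2z=i(2w)$.
\end{proof}

Let $G$ be a minimal member of $\G$, and put $\G'=\G\setminus\{G\}$. This is a
building set, since a maximal member of $\G'|_W$ is also maximal in $\G|_W$. Let
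$p:Y_\G\to Y_{\G'}$ be the projection.

\begin{lem}\label{lem:blowup}
The map $p$ is onto on chains and on mod $2$ homology. Let $K$ be its kernel on
chains. If $\dim G$ is odd, then $2H_*(K)=0$. If $\dim G$ is even, the cross product
with $[\P_G]$ is an isomorphism $2H_*(Y_{\G/G})\to2H_{*+\dim G-1}(K)$.
\end{lem}

\begin{proof}
Let $Z$ be the set of $y\in Y_{\G'}$ such that $y_F\supset G$ for all members
$F\supsetneq G$. Then $p^{-1}(Z)=\P_G\times Z$. Over the complement of $Z$, the map
$p$ is a homeomorphism, because there $y_G=G\cap y_F$ for some $F$. It follows that
$p$ is onto on chains, and that $K$ is the kernel of
$\Ch(\P_G\times Z)\to\Ch(Z)$. If $Z=Y_{\G'}$, then $p$ has a section. Otherwise it is
a map of closed connected manifolds of degree one mod $2$, and Poincar\'e duality
applies. In both cases it is onto on mod $2$ homology.

Next we identify $Z$. Let $q:V^*\to V^*/G$ be the quotient map. The formula
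$y_F=F\cap q^{-1}(z_{qF})$ embeds $Y_{\G/G}$ in $Z$. To see that it is onto, take
$y\in Z$, and for $F\in\G'$ let $\hat F$ be the component of $F+G$ containing $F$.
Either $\hat F=F+G$, or $\hat F=F$ and $F\cap G=0$. In both cases
$z_{qF}=q(y_{\hat F})$ is a hyperplane in $qF$. As $\hat F$ is the only component of
$F+G$ other than $G$, it depends only on $qF$, and increases with $qF$. So
$z\in Y_{\G/G}$, and $z$ maps to $y$ because $y_F\subset y_{\hat F}$.

By the K\"unneth theorem, $K$ is quasi-isomorphic to $R\otimes\Ch(Z)$, where $R$ is the
reduced cellular complex of the projective space $\P_G$. Now $R$ is a sum of copies
of $\Z\xrightarrow{2}\Z$, on which multiplication by $2$ is null-homotopic, together
with $\Z[\P_G]$ if $\dim G$ is even.
\end{proof}

On the combinatorial side, call an element of $\Pi_\G$ \emph{marked} if $G$ is one of
its components. The unmarked elements form $\Pi_{\G'}$. So restriction of cochains is
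a surjection $P(\G)\to P(\G')$, whose kernel $J$ is spanned by the flags with a marked
term. If $\dim G$ is odd, then $J=0$. If $\dim G$ is even, the flags with $A_1=G$ span a
subcomplex $J_0\subset J$. By Lemma~\ref{lem:contract}, $J_0$ is $P(\G/G)$ up to a shift
and a sign.

\begin{lem}\label{lem:cone}
If $\dim G$ is even, the inclusion $J_0\subset J$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The quotient $J/J_0$ is spanned by the flags whose first marked term is $G\oplus B$,
where the sum $B$ of the other components is nonzero. Since $G$ is minimal, the
unmarked elements below $G\oplus B$ are exactly the elements $\le B$. Filter $J/J_0$ by
the number of marked terms. The associated graded differential inserts only
unmarked terms, so the associated graded complex splits according to $B$. Each
summand has as a tensor factor the augmented cochain complex of the poset $(0,B]$.
This poset is a cone, so that factor is contractible.
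\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $|\G|$ that $\mu$ induces an isomorphism on $2H_*$, for any
choice of the vectors $v_A$. If $\G$ is empty, both complexes are $\Z$. Otherwise, take
$G$ and $\G'$ as above. By \eqref{eq:proj} and Lemma~\ref{lem:vanish}, the diagram
\[
\begin{CD}
0@>>>J@>>>P(\G)@>>>P(\G')@>>>0\\
@.@VVV@VV{\mu_\G}V@VV{\mu_{\G'}}V@.\\
0@>>>K@>>>\Ch(Y_\G)@>p>>\Ch(Y_{\G'})@>>>0
\end{CD}
\]
commutes, where the top row has differential $2\delta$. Lemma~\ref{lem:exact} applies to
the top row because its differential vanishes mod $2$, and to the bottom row by
Lemma~\ref{lem:blowup}.

The right arrow is an isomorphism on $2H_*$ by induction. So is the left arrow if
$\dim G$ is odd, both groups being zero. If $\dim G$ is even, Lemma~\ref{lem:cone} and
\eqref{eq:double} allow us to replace $J$ by $J_0$. There \eqref{eq:j} gives
\[
\mu_\G(0<G<A_2<\dots<A)=[\P_G]\times\mu_{\G/G}(0<A_2/G<\dots<A/G),
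\]
if we take $v_{A/G}=v_A$. So the left arrow is again an isomorphism on $2H_*$, by
Lemma~\ref{lem:blowup} and induction. The five lemma completes the proof.
\end{proof}

\section{Compatibility with operad maps}\label{sec:operad}

\begin{proof}[Proof of Theorem \ref{thm:operad}]
Two identities follow directly from \eqref{eq:phi}:
\[
\pi_A\circ\phi_f=\phi_{f'}\circ\pi_{(A\cap N)\oplus f^*A},\qquad
\phi_f\circ(1\times r_v)=r_{f(v)}\circ\phi_f.
\]
Here $f':\G|_{f^*A}\to\G'|_A$ is dual to $f^*:A\to f^*A$, and $v\in V$. The first shows
that our component vanishes unless $B\subset A\cap N$ and $C\subset f^*A$. The second,
with $v=v_C$, shows that it vanishes unless $f(v_C)$ kills $A$. Since $f^*A\in\CC_\G$, this
means $f^*A\subset C$, and (i) follows. For the rest, the first identity allows us to
replace $f$ by $f'$, and so to assume that $V'^*=A$ and $V^*=C$.

In case (ii) we now have $N=B$. Let $\alpha$ be a flag in $P(B\oplus C)$. If some step
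enlarges both summands, then $\mu(\alpha)=0$ by Lemma~\ref{lem:vanish}. Otherwise
$\alpha$ is a shuffle of flags $\beta$ and $\gamma$. By \eqref{eq:phi} and \eqref{eq:j},
$\phi_f\circ j_\alpha$ is $j_{\beta*\gamma}$ with its factors shuffled. These factors have
odd dimension, so $\phi_{f*}\mu(\alpha)$ is $\mu(\beta*\gamma)$ times the sign of the
shuffle. By Lemma~\ref{lem:vanish}, this vanishes if $\beta*\gamma$ does not lie in
$\Pi_{\G'}$. Thus $\phi_{f*}\mu=\mu\theta$ already on chains.

For (iii), attach to any weak morphism $g$ the map $\psi_g=\phi_g(x,\cdot)$. By
connectedness its homotopy class is independent of $x$, and \eqref{eq:phi} gives
$\psi_{gg'}\simeq\psi_g\psi_{g'}$. The inclusion $y\mapsto(x,y)$ is homotopic to one of the
sections $s_W$, and takes the piece $[D]$ to $[0\oplus D]$. So by (i), $\psi_g$ sends
$2H_*[D]$ into the sum of the $2H_*[D']$ with $g^*D'=D$. By Theorem~\ref{thm:main}, only
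even-dimensional $D$ and $D'$ occur. Hence only $\dim D'=\dim D$ occurs if
$\dim\ker g^*\le1$, and therefore also if $g$ is factorable.

Now let $g:\G\to\G'/B$ be induced by $f$. Taking for $x$ the point defined by $v_B$, we
have
\[
\phi_f\circ(s_B\times1)=\phi_B\circ(1\times\psi_g)
\quad\text{on }Y_{\G'|_B}\times Y_\G,
\]
and $s_B\times1$ is an isomorphism on the piece $[B\oplus C]$. As $g$ is factorable, so is
$1\oplus g$. Thus $1\times\psi_g=\psi_{1\oplus g}$ sends $2H_*[B\oplus C]$ into pieces
$[B\oplus D]$ with $\dim D=\dim C<\dim A/B$. By (i), $\phi_B$ has no component from these
to $[A]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
In cases (a) and (b) it suffices to show that $\G\to\G'/B$ is factorable, since a
factorization can be restricted to the successive images of $A$. The hypotheses pass to
$\G'/B$, so we may take $B=0$. By induction on $\dim N$, it is enough to find a line
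$\ell\subset N$ and a building set $\G''$ in $V'^*/\ell$ such that $f$ factors as
$\G\to\G''\to\G'$, with the first map satisfying the same hypothesis.

In case (b), take any line, and let $\G''$ consist of the nonzero images of all elements
of $\CC_{\G'}$. In case (a), take a member $G\subset N$ and a generic line $\ell\subset G$, and
let $\G''$ consist of the nonzero images of the members of $\G'$. If an element of
$\CC_{\G'}$ contains $\ell$, then it contains $G$, so $\ell$ lies in one of its components.
Thus the components of any element stay independent modulo $\ell$, and $\G''$ is a building
set.

In case (c), the posets $\Pi$ are Cohen-Macaulay with rank function half the dimension
\cite[Thm.~1.5]{HR}. So the pieces $2H_*[B\oplus C]$ and $2H_*[A]$ are concentrated in
degrees $(\dim B+\dim C)/2$ and $(\dim A)/2$. For an excess component these differ.
\end{proof}

\section{A nonzero excess component}\label{sec:example}

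Let $N$ be a plane and $L_1,L_2,L_3$ three distinct lines in it. Put
\[
V'^*=A=N\oplus\langle e_1,e_2,e_3,e_4\rangle,\qquad
G_i=L_i\oplus\langle e_i\rangle,\qquad S=G_1+G_2+G_3.
\]
Then $\G'=\{G_1,G_2,G_3,S,A\}$ is a building set, as the only other nonzero elements of
its lattice are the direct sums $G_i\oplus G_j$. Let $f^*:A\to A/N$ be the quotient map,
and let $\G=f^*(\G')$. This consists of three independent lines, their sum, and the
$4$-dimensional space $A/N$, so it is also a building set. No member of $\G'$ lies in $N$,
so $f$ is even a morphism in the sense of \cite{R}, and $\phi_f$ is a map
$Y_\G\to Y_{\G'}$.

\begin{prop}
The combinatorial operad map of $f$ is zero in positive degrees, whereas $\phi_{f*}$ is
nonzero on $2H_3(Y_\G)$. Hence no isomorphisms as in Theorem~\ref{thm:main} commute with
all operad maps.
\end{prop}

\begin{proof}
The nonzero elements of $\Pi_{\G'}$ are the $G_i$, the $G_i\oplus G_j$, and $A$. Each meets $N$
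in a nonzero subspace, while $\Pi_{\G'|_N}=\{0\}$. This gives the first claim.

The space $Y=Y_\G$ is the blow-up of $\RP^3$ at a point, a closed orientable
$3$-manifold. A point of $Y'=Y_{\G'}$ consists of lines $\ell_i\subset G_i$ and hyperplanes
$y_S$ of $S$ and $y_A$ of $A$ such that
\[
\ell_1+\ell_2+\ell_3\subset y_S\subset y_A.
\]
The map $\phi_f$ identifies $Y$ with the subset where $\ell_i=L_i$ for all $i$. Elsewhere the
three lines are independent. Indeed, the terms of a linear relation among them must lie in
$N$, hence in the $L_i$, and a nontrivial relation among the $L_i$ involves all three.

Let $U\subset Y'$ be the open set where $y_A\ne S$; on it $y_S=S\cap y_A$. Then $U\setminus Y$ is
a fiber bundle over the space of triples $(\ell_1,\ell_2,\ell_3)\ne(L_1,L_2,L_3)$. Its fiber
is the projective plane $\P_{A/(\ell_1+\ell_2+\ell_3)}$ with the point $S$ removed. The
compactly supported rational cohomology of this fiber vanishes, so
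$H_c^*(U\setminus Y;\Q)=0$. Both arrows in
\[
H_c^3(U;\Q)\to H_c^3(U\cap Y;\Q)\to H^3(Y;\Q)=\Q
\]
are therefore onto, the second because $U\cap Y$ is a nonempty open subset of $Y$. The
composite factors through $H^3(Y';\Q)$. Thus $\phi_{f*}[Y]$ has infinite order.
\end{proof}

\begin{rem}
The argument of \cite[\S7]{R} would factor $f$ through the image of $\G'$ modulo a line
$\ell\subset N$. Here, whatever $\ell$ is, the images of two of the $G_i$ share the line
$N/\ell$. Any building set containing these images must contain their sum, and the image of
that sum in $A/N$ is not a member of $\G$.
\end{rem}

\begin{rem}
Cup products are governed by the diagonal $\G\to\G\oplus\G$. By Theorem~\ref{thm:operad}, its
components into a piece $[A_1\oplus A_2]$ with $A_1\cap A_2=0$ are given by the shuffle
product, for every building set. Those with $A_1\cap A_2\ne0$ are excess components. They
vanish for maximal building sets and for Coxeter arrangements by
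Corollary~\ref{cor:strict}, but we have not decided whether they always vanish. For a
general building set, the description of the ring structure in \cite{R} is thus established
here only after passing to the associated graded ring.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bh} B.~Bhatt, Specializing varieties and their cohomology from characteristic $0$
to characteristic $p$, in \emph{Algebraic geometry: Salt Lake City 2015}, Proc. Sympos. Pure
Math. 97.2, Amer. Math. Soc., 2018.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, Integral $p$-adic Hodge theory,
\emph{Publ. Math. IH\'ES} 128 (2018), 219--397.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer,
1998.

\bibitem{CC} L.~Cai and S.~Choi, Integral cohomology groups of real toric manifolds and small
covers, arXiv:1604.06988.

\bibitem{DP} C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements,
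\emph{Selecta Math. (N.S.)} 1 (1995), 459--494.

\bibitem{EHKR} P.~Etingof, A.~Henriques, J.~Kamnitzer and E.~M.~Rains, The cohomology ring of
the real locus of the moduli space of stable curves of genus $0$ with marked points,
\emph{Ann. of Math.} 171 (2010), 731--777.

\bibitem{HLTV} R.~Hardt, P.~Lambrechts, V.~Turchin and I.~Voli\'c, Real homotopy theory of
semi-algebraic sets, \emph{Algebr. Geom. Topol.} 11 (2011), 2477--2545.

\bibitem{HR} A.~Henderson and E.~M.~Rains, The cohomology of real De Concini-Procesi models of
Coxeter type, arXiv:math/0612010.

\bibitem{LP} H.~Liu and K.~Peng, Cellular $\mathbb A^1$-homology of wonderful models of
subspace arrangements, arXiv:2607.29097.

\bibitem{R} E.~M.~Rains, The homology of real subspace arrangements, \emph{J. Topol.} 3 (2010),
786--818. We refer to the version of arXiv:math/0610743 dated December 4, 2009.

\end{thebibliography}

\end{document}
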